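\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\overline{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hi}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the index theorem for the\\ non-commutative $n$th Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prodan, Leung and Bellissard showed that the $n$th Chern number of a disordered lattice system in dimension $2n$ is a Fredholm index whenever the derivatives of the Fermi projection lie in the non-commutative $L^{2n}$-space. A short, self-contained proof is given under the same hypothesis. The index is evaluated by Stokes' theorem, using the fact that $x/|x|$ is the gradient of $|x|$. The required Schatten-class bound follows from an elementary operator inequality.
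\end{abstract}

\section{Introduction}

The plateaus of the integer quantum Hall effect are explained by an index theorem. The Hall conductance of a disordered planar system is the index of a Fredholm operator whenever a certain localization length is finite, even if the Fermi level lies inside the spectrum \cite{BES}. Prodan, Leung and Bellissard \cite{PLB} extended this result to every even dimension $2n$. Their motivation was the magneto-electric response of three-dimensional topological insulators, which is governed by the second Chern number. They assume only that the derivatives of the Fermi projection are $2n$-integrable, which is just what H\"older's inequality needs to give the Chern number a meaning.

The known proofs face two difficulties. The first is to evaluate the trace that represents the index. In \cite{PLB}, and again in the monograph \cite{PS}, this is done with a generalization of Connes' area formula \cite{Connes}, which is proved by comparing simplices with sectors of a ball. Other routes use the local index formula \cite{BP} or, for rapidly decaying projections, formulas with half-space projections \cite{KK,MS}. The second difficulty is to control that trace when the Sobolev exponent equals the dimension. For this purpose a Dixmier trace is computed in \cite{PLB}. Schulz-Baldes and Stoiber instead develop non-commutative Besov spaces and Peller criteria, and reach the critical exponent in \cite[Corollary 3.5.3]{SS}. The present paper settles each difficulty by a short direct argument.

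Sections 2 and 3 fix the models and their calculus. The proof of the index theorem is in Section 4. Section 5 recalls how its hypothesis is verified in a mobility gap.

\medskip\noindent{\it Summary of the main results.} Let $p$ be a covariant family of projections on $\ell^2(\Z^{2n},\C^Q)$, and let $F_\xi$ be the phase of the Dirac operator $(X+\xi)\cdot\gamma$.

A) If $\Lambda_n(p)=\sum_j\T(|\partial_jp|^{2n})^{1/2n}$ is finite then, almost surely and for all $\xi$, the operator $p^-_\omega F_\xi\,p^+_\omega$ is Fredholm and its index is the Chern number $C_n(p)$. Hence $C_n$ is an integer and is invariant under Sobolev-continuous homotopies. This is Theorem 2 of \cite{PLB}, and Theorem \ref{main} below.

B) The index density, viewed as a function of $\xi$, is an exact differential form. Indeed, the components of $\imath[F_\xi,a]$ are the partial derivatives of the single function $\xi\mapsto\imath[\,|X+\xi|,a]$. Stokes' theorem then produces the Chern number, with its normalization (Lemma \ref{stokes}).

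C) The commutator $K=\imath[F_\xi,a]$ solves a Lyapunov equation. Solving that equation preserves operator inequalities, and this gives the Schatten bound at the critical exponent (Lemma \ref{schatten}).

\medskip
From \cite{PLB} we keep the Fredholm module and the plan of averaging over the disorder and over $\xi$, but we use none of its lemmas. The trace formula for the index is due to Connes \cite{Connes}, and we include its proof by the method of Avron, Seiler and Simon \cite{ASS1}. For $n=1$ the area formula has other proofs, see \cite{ASS2}. To our knowledge, observation B) is new.

The ingredients of C) have clear antecedents. The integral solution of the Lyapunov equation goes back to Heinz \cite{Heinz}. Commutators with the sign of a Dirac operator were reduced to Cwikel's estimate \cite{Cwikel}, by means of double operator integrals, in \cite{LMSZ,MSX}; see \cite{Frank26} for recent Euclidean results of this type. Our splitting of spectral projections is a dual form of Rumin's argument \cite{Rumin}, as Frank used it to prove Cwikel's theorem \cite{Frank14}. Combining these ideas at the level of operator inequalities removes the need for multiplier theorems, interpolation and Dixmier traces.

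Apart from Stokes' theorem, the proof uses only the basic properties of Fredholm operators, Schatten norms and non-commutative $L^s$-norms.

\section{Chern numbers of lattice models}

\subsection{Periodic crystals}

The Hilbert space is $\ell^2(\Z^{2n},\C^Q)$, with $n\geq1$. We write $X=(X_1,\dots,X_{2n})$ for the position operator and $\chi_x$ for the projection onto the site $x$. For a periodic Hamiltonian with a gap at the Fermi level, the Fermi projection $P$ is a smooth family $P_k$ over the Brillouin torus. Its $n$th Chern number is
\[
\frac{(-1)^n}{(2\pi\imath)^n\,n!}\int\tr\{P_k\,(dP_k)^{2n}\}
=\frac{(2\pi\imath)^n}{n!}\sum_{\sigma}(-1)^\sigma\Tr\Big\{\chi_0\,P\prod_{j=1}^{2n}\imath[X_{\sigma_j},P]\Big\},
\]
where $\sigma$ runs over the permutations of $1,\dots,2n$. The right-hand side does not refer to the torus and serves as the model for the general definition.

\subsection{Homogeneous aperiodic crystals}

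Let $\Omega$ be a probability space with an ergodic, measure-preserving action $\mathfrak t$ of $\Z^{2n}$, and let $\E$ be the expectation. Let $U_y$, $y\in\Z^{2n}$, be the magnetic translations. They are unitary and satisfy $U_y\chi_xU_y^*=\chi_{x+y}$. A weakly measurable, essentially bounded family of operators $a=(a_\omega)_{\omega\in\Omega}$ is \emph{covariant} if
\begin{equation}\label{cov}
U_y\,a_\omega\,U_y^*=a_{\mathfrak t_y\omega},\qquad y\in\Z^{2n}.
\end{equation}
The disordered magnetic Hamiltonians $h$ of \cite{PLB} are covariant, and so are their Fermi projections $p=\chi_{(-\infty,0]}(h)$. Our $p_\omega$ is written $\pi_\omega(p)$ there. In Sections 3 and 4, $p$ may be any covariant family of orthogonal projections.

\section{Calculus on the non-commutative Brillouin torus}

The covariant families, identified when they agree almost surely, form a von Neumann algebra $\M$ with norm $\|a\|=\operatorname{ess\,sup}_\omega\|a_\omega\|$. We say that $a\in\M$ has \emph{finite range} if there is a constant $L$ such that $\chi_xa_\omega\chi_y=0$ for $|x-y|>L$. We recall the rules of calculus \cite{BES,FK}.

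\begin{itemize}
\item \emph{Integration.} The functional $\T(a)=\E\Tr\{\chi_0a_\omega\}$ is a finite, faithful, normal trace on $\M$. For $1\leq s<\infty$, the space $L^s$ is the completion of $\M$ in the norm $\|a\|_{L^s}=\T(|a|^s)^{1/s}$, and $L^\infty=\M$. One has $|\T(a)|\leq\|a\|_{L^1}$ and H\"older's inequality $\|ab\|_{L^s}\leq\|a\|_{L^{s_1}}\|b\|_{L^{s_2}}$ for $1/s=1/s_1+1/s_2$.

\item \emph{Kernels.} In terms of the Hilbert--Schmidt norm,
\begin{equation}\label{parseval}
\|a\|_{L^2}^2=\sum_x\E\,\|\chi_xa\chi_0\|_{\rm HS}^2 .
\end{equation}
Hence every element of $L^2$, and so of $L^{2n}$, has a kernel $(\chi_xa\chi_y)_{x,y}$ that determines it and depends continuously on it.

\item \emph{Derivations.} The derivative $\partial_ja=\imath[X_j,a]$ is defined by its kernel $\imath(x_j-y_j)\chi_xa\chi_y$. It lies in $\M$ if $a$ has finite range. The localization length and the Sobolev norm are
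\[
\Lambda_n(a)=\sum_{j=1}^{2n}\|\partial_ja\|_{L^{2n}},\qquad
\|a\|_W=\|a\|_{L^{2n}}+\Lambda_n(a).
\]
Thus $\Lambda_n(a)<\infty$ means that these $2n$ kernels belong to elements of $L^{2n}$.
\end{itemize}

For $a\in\M$ with $\Lambda_n(a)<\infty$, H\"older's inequality allows us to define
\begin{equation}\label{chern}
C_n(a)=\frac{(2\pi\imath)^n}{n!}\sum_\sigma(-1)^\sigma\,\T\Big(a\prod_{j=1}^{2n}\partial_{\sigma_j}a\Big).
\end{equation}
For a projection, this is the non-commutative $n$th Chern number.

\begin{proposition}\label{approx}
{\rm(i)} $C_n$ is $\|\cdot\|_W$-continuous on the set $\{a\in\M:\|a\|\leq1,\ \Lambda_n(a)<\infty\}$.

{\rm(ii)} Let $p\in\M$ be a projection with $\Lambda_n(p)<\infty$. There are self-adjoint $p_N\in\M$ of finite range such that $\|p_N\|\leq1$, $\|p_N-p\|_W\to0$, and $p_{N,\omega}\to p_\omega$ weakly for almost every $\omega$.
\end{proposition}

\begin{proof}
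(i) Let $a_k\to a$ in this set. By H\"older's inequality, $G_k=\prod_j\partial_{\sigma_j}a_k$ converges in $L^1$ to $G=\prod_j\partial_{\sigma_j}a$. For any $G'\in\M$,
\[
|\T(a_kG_k)-\T(aG)|\leq\|G_k-G\|_{L^1}+2\|G-G'\|_{L^1}+\|a_k-a\|_{L^1}\|G'\|.
\]
Let $k\to\infty$, and then let $G'\to G$ in $L^1$.

(ii) Let $\Phi_N(a)$ be the average of $e^{\imath k\cdot X}ae^{-\imath k\cdot X}$ against the product Fej\'er kernel in $k$. It multiplies $\chi_xa\chi_y$ by $\prod_j(1-|x_j-y_j|/N)_+$. As an average of trace-preserving automorphisms, $\Phi_N$ is a contraction on $\M$ and on $L^{2n}$. For $a\in\M$, Eq.~\eqref{parseval} gives $\Phi_N(a)\to a$ in $L^2$, and hence in $L^{2n}$ because the sequence is bounded in $\M$. By density, $\Phi_N\to1$ strongly on $L^{2n}$.

Take $p_N=\Phi_N(p)$. Comparing kernels shows $\partial_jp_N=\Phi_N(\partial_jp)$, so $\|p_N-p\|_W\to0$. Weak convergence holds because the $p_N$ are uniformly bounded and their kernels converge.
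\end{proof}

\section{Quantization and homotopy invariance under the Sobolev condition}

\subsection{The Fredholm module}

Let $\gamma_1,\dots,\gamma_{2n}$ be Hermitian matrices on $\C^{2^n}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. Then $\gamma_0=\imath^{-n}\gamma_1\cdots\gamma_{2n}$ is a Hermitian involution that anticommutes with each of them. With $\tr_\gamma$ the trace on $\C^{2^n}$ and $\epsilon$ the antisymmetric symbol,
\begin{equation}\label{clifford}
\tr_\gamma\{\gamma_0\gamma_{j_1}\cdots\gamma_{j_{2n}}\}=(2\imath)^n\,\epsilon_{j_1\dots j_{2n}}.
\end{equation}
For distinct indices this follows from the definition of $\gamma_0$. If an index $j$ is missing, conjugation by $\gamma_j$ reverses the sign of the product, so the trace vanishes.

Let $\Hi=\ell^2(\Z^{2n},\C^Q)\otimes\C^{2^n}$, and let $\Hi^\pm$ be the subspaces on which $\gamma_0=\pm1$. The operators of Section 2 act on the first factor, and $p_\omega^\pm$ is the restriction of $p_\omega$ to $\Hi^\pm$. Put $\widehat v=v/|v|$ for $v\neq0$, and $\widehat0=(2n)^{-1/2}(1,\dots,1)$. For $\xi\in\R^{2n}$, let $F_\xi$ be multiplication by $\widehat{x+\xi}\cdot\gamma$. This is the operator $\hat D_{x_0}$ of \cite{PLB}, with $x_0=\xi$. It satisfies
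\begin{equation}\label{F}
F_\xi^*=F_\xi,\qquad F_\xi^2=1,\qquad F_\xi\gamma_0=-\gamma_0F_\xi,\qquad U_yF_\xi U_y^*=F_{\xi-y}.
\end{equation}
Moreover $F_\xi-F_{\xi'}$ is compact, since it multiplies by a matrix function that vanishes at infinity.

\begin{remark}
The sign of $\gamma_0$ only decides which half of $\Hi$ is called $\Hi^+$. With our choice and $n=1$, $F_\xi$ acts from $\Hi^+$ to $\Hi^-$ as the phase of $(X_1+\xi_1)+\imath(X_2+\xi_2)$, as in \cite{BES}. The expression for $\gamma_0$ printed in \cite{PLB} has the opposite sign. With that expression, the labels $\pm$ in Eq.~\eqref{index} must be exchanged.
\end{remark}

We write $\EE$ for the average over $(\omega,\xi)\in\Omega\times[0,1]^{2n}$, and we often omit the subscripts $\omega$ and $\xi$. For $a\in\M$, define
\begin{equation}\label{tau}
\|a\|_F=\Big(\EE\Tr\big|[F,a]\big|^{2n+1}\Big)^{\frac1{2n+1}},\qquad
\tau(a)=\tfrac12\,\EE\Tr\big\{\gamma_0(a-FaF)^{2n+1}\big\}.
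\end{equation}
Since $a-FaF=F[F,a]$, H\"older's inequality for Schatten norms shows that $\tau$ is defined and continuous on the elements for which the seminorm $\|\cdot\|_F$ is finite.

\subsection{The index theorem and its proof}

\begin{theorem}\label{main}
Let $p\in\M$ be a projection with $\Lambda_n(p)<\infty$. For almost every $\omega$ and all $\xi\in\R^{2n}$, the operator
$T_{\omega,\xi}=p_\omega^-F_\xi\,p_\omega^+:\Ran p_\omega^+\to\Ran p_\omega^-$ is Fredholm, and
\begin{equation}\label{index}
\boxed{\;\Index\big(p_\omega^-F_\xi\,p_\omega^+\big)=\frac{(2\pi\imath)^n}{n!}\sum_\sigma(-1)^\sigma\,\T\Big(p\prod_{j=1}^{2n}\partial_{\sigma_j}p\Big).\;}
\end{equation}
In particular $C_n(p)$ is an integer, and it is constant along every $\|\cdot\|_W$-continuous path of such projections.
\end{theorem}

\begin{proof}
We use Lemmas \ref{stokes} and \ref{schatten} below, which concern only elements of finite range.

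\smallskip\noindent{\it Step 1: $\|p\|_F<\infty$ and $\tau(p)=C_n(p)$.}
Take $p_N$ from Proposition \ref{approx}, apply Lemma \ref{schatten} to $p_N-p_M$, and let $M\to\infty$. Schatten norms are lower semicontinuous under weak operator convergence, so Fatou's lemma gives
\[
\|p_N-p\|_F^{2n+1}\leq2c_n\,\Lambda_n(p_N-p)^{2n}\longrightarrow0 .
\]
Since $\|p_N\|_F<\infty$, it follows that $\|p\|_F<\infty$. By Lemma \ref{stokes} and Proposition \ref{approx}(i),
\[
\tau(p)=\lim_N\tau(p_N)=\lim_NC_n(p_N)=C_n(p).
\]

\smallskip\noindent{\it Step 2: the trace is the index.}
By Step 1, $[F,p]$ lies in the Schatten class of order $2n+1$ for almost every $(\omega,\xi)\in\Omega\times[0,1]^{2n}$. Fix such a pair. Then $T^*T-p^+$ and $TT^*-p^-$ are compact, so $T$ is Fredholm. Put
\[
A=p-FpF,\qquad B=1-p-FpF .
\]
Both commute with $\gamma_0$, the operator $A$ is compact and self-adjoint, and
\[
AB=-BA,\qquad A^2+B^2=1,\qquad AF=-FA .
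\]
For $\nu\neq0$, let $m(\nu)$ be the trace of $\gamma_0$ on $\ker(A-\nu)$. The unitary $F$ maps $\ker(A-\nu)$ onto $\ker(A+\nu)$ and reverses the grading, so $m(-\nu)=-m(\nu)$. For $0<|\nu|<1$, the operator $B$ is a bijection between the same spaces and preserves the grading, so $m(\nu)=0$. Finally, $\ker(A-1)=\Ran p\cap\ker(pF)=\ker T\oplus\ker T^*$, where the two summands lie in $\Hi^+$ and $\Hi^-$ respectively. Therefore
\begin{equation}\label{pair}
\tfrac12\Tr\{\gamma_0A^{2n+1}\}=m(1)=\Index T .
\end{equation}

\smallskip\noindent{\it Step 3: the index is almost surely constant.}
Changing $\xi$ changes $T_{\omega,\xi}$ by a compact operator. Hence, for almost every $\omega$, all the operators $T_{\omega,\xi}$, $\xi\in\R^{2n}$, are Fredholm with a common index $I(\omega)$. By Eq.~\eqref{pair}, $I$ is measurable and $\E I=\tau(p)$. By Eqs.~\eqref{cov} and \eqref{F}, $U_yT_{\omega,\xi}U_y^*=T_{\mathfrak t_y\omega,\xi-y}$, so $I$ is translation invariant. Ergodicity gives $I=\tau(p)=C_n(p)$ almost surely, which is Eq.~\eqref{index}.

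Along a $\|\cdot\|_W$-continuous path of projections, $C_n$ is integer-valued and, by Proposition \ref{approx}(i), continuous. It is therefore constant.
\end{proof}

\begin{lemma}\label{stokes}
If $a\in\M$ is self-adjoint and has finite range, then $\tau(a)=C_n(a)$.
\end{lemma}

\begin{proof}
Let $K=\imath[F,a]$. It anticommutes with $F$, and $a-FaF=-\imath FK$. Hence $(a-FaF)^2=K^2$ and
\[
(a-FaF)^{2n+1}=aK^{2n}-FaK^{2n}F .
\]
Because $F$ commutes with $\chi_x$ and anticommutes with $\gamma_0$, this implies
\[
\tfrac12\Tr\{\chi_x\gamma_0(a-FaF)^{2n+1}\}=\Tr\{\chi_x\gamma_0\,aK^{2n}\}.
\]
We sum over $x$ and average. The sum and the average converge absolutely, since $\|a\|_F<\infty$ by Lemma \ref{schatten}. Conjugation by $U_x^*$ replaces $(\chi_x,\xi,\omega)$ with $(\chi_0,\xi+x,\mathfrak t_x^{-1}\omega)$, and the cubes $x+[0,1]^{2n}$ tile $\R^{2n}$. Thus
\begin{equation}\label{density}
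\tau(a)=\lim_{R\to\infty}\E\int_{|\xi|<R}\Tr\big\{\chi_0\gamma_0\,a\,(\imath[F_\xi,a])^{2n}\big\}\,d\xi .
\end{equation}

Since $a$ has finite range, this trace involves only the sites of a fixed finite box. The same holds for the trace in Eq.~\eqref{chern}. We compress all operators to that box, so that they become finite matrices, and set
\[
V(\xi)=\imath\big[\,|X+\xi|\,,a\big].
\]
This matrix-valued function is Lipschitz, and smooth outside a finite set. The gradient of $|v|$ is $\widehat v$, so $\imath[F_\xi,a]=\sum_j\gamma_j\,\partial V/\partial\xi_j$ outside that set. By Eq.~\eqref{clifford},
\begin{equation}\label{exact}
\tr_\gamma\big\{\gamma_0(\imath[F_\xi,a])^{2n}\big\}\,d\xi_1\wedge\dots\wedge d\xi_{2n}
=(2\imath)^n(dV)^{2n}=(2\imath)^n\,d\big(V(dV)^{2n-1}\big).
\end{equation}
Stokes' theorem applies, because a sphere of radius $\varepsilon$ around a singular point contributes $O(\varepsilon^{2n-1})$. For large $R$, with $V_R(u)=V(Ru)$, it gives
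\[
\int_{|\xi|<R}(dV)^{2n}=\int_{|u|=1}V_R\,(dV_R)^{2n-1}.
\]
For fixed $x$ and $R\to\infty$,
\[
|x+Ru|-R=\frac{2u\cdot x+|x|^2/R}{1+|u+x/R|}\longrightarrow u\cdot x
\]
in $C^1$ of the unit sphere. The constant $R$ drops out of the commutator. Hence $V_R$ converges in $C^1$ of the sphere, uniformly in $\omega$, to the linear function $V_\infty(u)=\sum_ju_j\,\partial_ja$. Applying Stokes' theorem once more,
\[
\lim_{R\to\infty}\int_{|\xi|<R}(dV)^{2n}=\int_{|u|<1}(dV_\infty)^{2n}
=\frac{\pi^n}{n!}\sum_\sigma(-1)^\sigma\prod_{j=1}^{2n}\partial_{\sigma_j}a ,
\]
where $\pi^n/n!$ is the volume of the unit ball. Together with Eqs.~\eqref{density} and \eqref{exact}, this proves $\tau(a)=C_n(a)$.
\end{proof}

\subsection{The Schatten-norm estimate}

\begin{lemma}\label{schatten}
There is a constant $c_n$ such that every self-adjoint $a\in\M$ of finite range satisfies
\begin{equation}\label{bound}
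\boxed{\;\|a\|_F^{2n+1}\leq c_n\,\|a\|\,\Lambda_n(a)^{2n}.\;}
\end{equation}
\end{lemma}

\begin{proof}
The letter $c$ denotes positive constants that depend only on $n$. We may assume $\xi\notin\Z^{2n}$. Then $r=|X+\xi|$ has a bounded inverse, commutes with $F$, and satisfies $rF=(X+\xi)\cdot\gamma$. Put
\[
K=\imath[F,a],\qquad b=\imath[rF,a]=\sum_j\gamma_j\,\partial_ja .
\]
Both operators are bounded and self-adjoint, and $b$ is covariant and independent of $\xi$. For the trace $\T'=\T\otimes\tr_\gamma$, the triangle inequality gives $\T'(|b|^{2n})\leq2^n\Lambda_n(a)^{2n}$.

Expanding the commutators shows that $rK+Kr=b-FbF$, as an identity of kernels. Since $r$ is diagonal, this means
\begin{equation}\label{lyapunov}
K=\int_0^\infty e^{-tr}\,(b-FbF)\,e^{-tr}\,dt .
\end{equation}

Fix $\lambda>0$. For $s>0$, let $\Pi_s$ be the spectral projection of $|b|$ for $(s,\infty)$, and let $\theta_s$ be the projection onto the sites where $\lambda r<s$. Then $\int_0^\infty\Pi_s\,ds=|b|$ and $\int_0^\infty(1-\theta_s)\,ds=\lambda r$. Integrating the inequality
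\[
\|\Pi_s\psi\|^2\leq2\|(1-\theta_s)\psi\|^2+2\|\Pi_s\theta_s\psi\|^2
\]
over $s$, we obtain, as quadratic forms on the domain of $r$,
\begin{equation}\label{split}
|b|\leq2\lambda r+Z,\qquad Z=2\int_0^{\|b\|}\theta_s\Pi_s\theta_s\,ds .
\end{equation}
Here $Z$ is positive and is supported on finitely many sites. Hence $b-FbF\leq4\lambda r+Z+FZF$, and Eq.~\eqref{lyapunov} gives
\[
K\leq2\lambda+Y,\qquad Y=\int_0^\infty e^{-tr}(Z+FZF)e^{-tr}\,dt\geq0,\qquad\Tr Y=\Tr\{r^{-1}Z\}.
\]
Compressing this inequality to the spectral subspace where $K>2\lambda$ shows that $\Tr(K-2\lambda)_+\leq\Tr Y$.

By covariance, $\E\Tr\{\chi_x\Pi_s\}=\T'(\Pi_s)$ for every $x$. The average over $\xi$ turns the sum over sites into an integral, so
\begin{align}
\EE\Tr(K-2\lambda)_+&\leq2\int_0^\infty ds\;\T'(\Pi_s)\int_{|y|<s/\lambda}\frac{dy}{|y|}\notag\\
&=c\,\lambda^{1-2n}\int_0^\infty s^{2n-1}\,\T'(\Pi_s)\,ds
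=c\,\lambda^{1-2n}\,\T'(|b|^{2n}).\label{weak}
\end{align}
Finally, $\|K\|\leq2\|a\|$, and for $|\kappa|\leq2\|a\|$ we have
\[
(\kappa_+)^{2n+1}=c\int_0^{\|a\|}(\kappa-2\lambda)_+\,\lambda^{2n-1}\,d\lambda .
\]
Integrating Eq.~\eqref{weak} against $\lambda^{2n-1}d\lambda$ therefore gives $\EE\Tr(K_+)^{2n+1}\leq c\,\|a\|\,\T'(|b|^{2n})$. The negative part of $K$ contributes the same amount, because $FKF=-K$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Quantization and homotopy invariance in a mobility gap}

For completeness, we recall why the theorem applies to localized Hamiltonians. This section is not needed above and is not new. It condenses \cite[Section 5]{PLB}, which builds on \cite{AG,RS}.

Let $h\in\M$ be self-adjoint with range at most $L$, and put the Fermi level at $0$. Let $\Gamma$ be a circle through $0$, centered on the negative axis, that encloses the negative spectrum. Write $G(z)=(h-z)^{-1}$. The Aizenman--Molchanov condition \cite{AM} is that, for some $\beta>0$,
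\begin{equation}\label{AM}
\E\,\|\chi_xG(z)\chi_y\|^s\leq M_s\,e^{-s\beta|x-y|},\qquad z\in\Gamma\setminus\R,\quad0<s<1 .
\end{equation}

\begin{proposition}
If Eq.~\eqref{AM} holds, then $p=\chi_{(-\infty,0]}(h)$ satisfies $\Lambda_n(p)<\infty$. If $h'$ obeys the same assumptions with the same $L,\Gamma,M_s,\beta$, then $\|p-p'\|_W\leq c\,\|h-h'\|^s$ for $0<s<1/(4n)$, with $c$ independent of $h$ and $h'$. Hence $C_n$ is a constant integer along any norm-continuous path on which these assumptions hold uniformly.
\end{proposition}

\begin{proof}
For $a\in\M$, let $m_a(x)=(\E\|\chi_0a\chi_x\|^{2n})^{1/2n}$. The diagonal $\sum_y\chi_ya\chi_{y+x}$ has $L^{2n}$-norm at most $Q^{1/2n}m_a(x)$. Summing over the diagonals gives
\[
\|a\|_W\leq c\sum_x(1+|x|)\,m_a(x).
\]

As $z\to0$ along $\Gamma$, the operator $-zG(z)$ tends strongly to the projection onto $\ker h$. By Eq.~\eqref{AM} and Fatou's lemma, this projection vanishes almost surely. Thus $p=\frac{\imath}{2\pi}\oint_\Gamma G(z)\,dz$, as a strong principal value. We have
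\[
\|\chi_0G\chi_x\|\leq|\operatorname{Im}z|^{s-1}\,\|\chi_0G\chi_x\|^s,
\]
and $|\operatorname{Im}z|^{s-1}$ is integrable on $\Gamma$. For $2ns<1$, Minkowski's inequality and Eq.~\eqref{AM} give $m_p(x)\leq c\,e^{-s\beta|x|}$. This proves the first claim.

Similarly, the resolvent identity gives
\[
\|\chi_0(G-G')\chi_x\|\leq2\,|\operatorname{Im}z|^{s-1}\,\|h-h'\|^s\sum_{|y-y'|\leq L}\|\chi_0G\chi_y\|^s\,\|\chi_{y'}G'\chi_x\|^s .
\]
For $4ns<1$, the Minkowski and Cauchy--Schwarz inequalities then yield
\[
m_{p-p'}(x)\leq c\,\|h-h'\|^s\sum_{|y-y'|\leq L}e^{-s\beta(|y|+|x-y'|)},
\]
which is summable against $1+|x|$. The last claim follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} Bellissard J, van Elst A and Schulz-Baldes H 1994 The noncommutative geometry of the quantum Hall effect {\em J. Math. Phys.} {\bf 35} 5373--5451

\bibitem{PLB} Prodan E, Leung B and Bellissard J 2013 The non-commutative $n$th-Chern number ($n\geq1$) {\em J. Phys. A: Math. Theor.} {\bf 46} 485202, arXiv:1305.2425

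\bibitem{PS} Prodan E and Schulz-Baldes H 2016 {\em Bulk and Boundary Invariants for Complex Topological Insulators} (Springer)

\bibitem{Connes} Connes A 1985 Non-commutative differential geometry {\em Publ. Math. IH\'ES} {\bf 62} 257--360

\bibitem{BP} Bourne C and Prodan E 2018 Non-commutative Chern numbers for generic aperiodic discrete systems {\em J. Phys. A: Math. Theor.} {\bf 51} 235202, arXiv:1712.04136

\bibitem{KK} Katsura H and Koma T 2018 The noncommutative index theorem and the periodic table for disordered topological insulators and superconductors {\em J. Math. Phys.} {\bf 59} 031903, arXiv:1611.01928

\bibitem{MS} Martinian A and Stoiber T 2026 Kubo formulas and bulk-edge correspondence for curved boundaries, arXiv:2608.29524

\bibitem{SS} Schulz-Baldes H and Stoiber T 2022 {\em Harmonic Analysis in Operator Algebras and its Applications to Index Theory and Topological Solid State Systems} (Springer), arXiv:2206.07781

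\bibitem{ASS1} Avron J, Seiler R and Simon B 1994 The index of a pair of projections {\em J. Funct. Anal.} {\bf 120} 220--237

\bibitem{ASS2} Avron J, Seiler R and Simon B 1994 Charge deficiency, charge transport and comparison of dimensions {\em Commun. Math. Phys.} {\bf 159} 399--422

\bibitem{Heinz} Heinz E 1951 Beitr\"age zur St\"orungstheorie der Spektralzerlegung {\em Math. Ann.} {\bf 123} 415--438

\bibitem{Cwikel} Cwikel M 1977 Weak type estimates for singular values and the number of bound states of Schr\"odinger operators {\em Ann. Math.} {\bf 106} 93--100

\bibitem{LMSZ} Lord S, McDonald E, Sukochev F and Zanin D 2017 Quantum differentiability of essentially bounded functions on Euclidean space {\em J. Funct. Anal.} {\bf 273} 2353--2387

\bibitem{MSX} McDonald E, Sukochev F and Xiong X 2019 Quantum differentiability on quantum tori {\em Commun. Math. Phys.} {\bf 371} 1231--1260, arXiv:1909.03659

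\bibitem{Frank26} Frank R L 2026 Cwikel and Kato--Seiler--Simon estimates for commutators, arXiv:2611.24583

\bibitem{Rumin} Rumin M 2010 Spectral density and Sobolev inequalities for pure and mixed states {\em Geom. Funct. Anal.} {\bf 20} 817--844

\bibitem{Frank14} Frank R L 2014 Cwikel's theorem and the CLR inequality {\em J. Spectr. Theory} {\bf 4} 1--21, arXiv:1206.3325

\bibitem{FK} Fack T and Kosaki H 1986 Generalized $s$-numbers of $\tau$-measurable operators {\em Pacific J. Math.} {\bf 123} 269--300

\bibitem{AG} Aizenman M and Graf G M 1998 Localization bounds for an electron gas {\em J. Phys. A: Math. Gen.} {\bf 31} 6783--6806

\bibitem{RS} Richter T and Schulz-Baldes H 2001 Homotopy arguments for quantized Hall conductivity {\em J. Math. Phys.} {\bf 42} 3439

\bibitem{AM} Aizenman M and Molchanov S 1993 Localization at large disorder and at extreme energies: an elementary derivation {\em Commun. Math. Phys.} {\bf 157} 245--278

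\end{thebibliography}

\end{document}
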